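\documentclass[12pt]{article}

\usepackage{latexsym,amssymb,amsmath}

\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\bM}{\mathbf M}
\newcommand{\bC}{\mathbf C}
\newcommand{\diag}{\operatorname{diag}}

\newtheorem{lem}{Lemma}[section]
\newtheorem{defn}[lem]{Definition}
\newtheorem{co}[lem]{Corollary}
\newtheorem{thm}[lem]{Theorem}
\newtheorem{prop}[lem]{Proposition}

\newenvironment{proof}{\noindent\textbf{Proof.}}{\hspace*{\fill}$\Box$\par\medskip}

\begin{document}
\title{Linear groups with no unipotents which are not weak CAT(0)}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We construct a finitely presented, torsion free subgroup of $SL(N,\Z)$ which
has no unipotent element except the identity, but which does not act properly
and semisimply on any CAT(0) space. This answers a question of Button.
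More generally, the integer points of any anisotropic reductive group over
$\Q$, and any virtually special group, can be embedded in a finitely presented
unipotent free subgroup of some $SL(N,\Z)$ so as to have bounded orbits in
every semisimple action of the larger group. In the other direction, a finitely
generated linear group over any field has a metrically proper action on a
complete CAT(0) space in which every element with a diagonalisable power is
semisimple.
\end{abstract}

\section{Introduction}

An isometry of a CAT(0) space is {\bf semisimple} if its displacement function
has a minimum, and an action is semisimple if every group element acts in this
way. Following Button \cite{but}, we call a group {\bf weak CAT(0)} if it has
a proper semisimple action on a complete CAT(0) space. Here proper is meant
as in \cite{bh}: each point has a neighbourhood that meets its translate under
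only finitely many group elements. Finitely generated weak CAT(0) groups obey
the restrictions in \cite{bh} Theorem III.$\Gamma$.1.1. For instance their
polycyclic subgroups are virtually abelian, their finitely generated abelian
subgroups are undistorted, and central copies of $\Z^n$ virtually split off as
direct factors.

Linear groups can violate all of these restrictions, but Button showed in
\cite{but1} and \cite{but} that a finitely generated linear group can only do
so by containing a unipotent matrix of infinite order. Let us say that a group
of matrices is {\bf unipotent free} if its only unipotent element is the
identity. In the introduction to \cite{but} he asks whether finitely generated
unipotent free linear groups are weak CAT(0). The main theorem of that paper
settles the case of positive characteristic, where unipotents have finite order
and no hypothesis is needed.

\begin{thm} (\cite{but} Theorem 2.3) \label{button}
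Finitely generated linear groups in positive characteristic are weak CAT(0).
\end{thm}

The closest result that we know of in characteristic zero is due to Douba.

\begin{thm} (\cite{douba} Theorem 1.1) \label{douba}
A finitely generated unipotent free subgroup of $SL(n,\C)$ acts properly on a
finite product of symmetric spaces and Euclidean buildings, in such a way that
elements of infinite order have positive translation length and diagonalisable
elements are semisimple.
\end{thm}

This leaves the matrices which are neither unipotent nor diagonalisable. They
act as parabolic isometries of the symmetric space, but one might hope to cure
this by changing the space, as one does when truncating the cusps of a
hyperbolic manifold. We show that in general there is no cure, so the
answer to Button's question is no. By Corollary \ref{answer} there is a
finitely presented, torsion free, unipotent free subgroup of some $SL(N,\Z)$
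containing an element of infinite order which has a fixed point in {\em every}
semisimple action of the group on a CAT(0) space. The space is not assumed to
be complete, locally compact or finite dimensional. This is the simplest case
of our main result, Theorem \ref{main}. In that theorem the subgroup which is
forced to have bounded orbits can be the group of integer points of any
anisotropic reductive group over $\Q$, and hence also any virtually special
group.

The obstruction is found in Section 2. It is well known that $SL(n,\Z)$ has
bounded orbits in any semisimple action when $n\geq 3$. We cannot put
$SL(n,\Z)$ inside a unipotent free group, so we use it as a quotient instead.
We show that if two semisimple actions of a group $H$ agree on the kernel of a
surjection $H\to SL(n,\Z)$, then they stay a bounded distance apart. It is then
easy to write down a group containing two copies of $H$ whose ``differences''
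include an infinite subgroup. The task is to make such a group linear without
creating unipotents. The tool for this is developed in Section 3, where
invariant theory supplies integral reflections that centralise prescribed
arithmetic subgroups. The two ingredients are combined with the Rips
construction in Section 4.

Section 5 is about what remains true. An action is {\bf metrically proper} if
only finitely many group elements move a base point by less than any given
amount. In Theorem \ref{pos} we observe, using work of Guentner, Higson and
Weinberger \cite{ghw}, that every finitely generated linear group has a
metrically proper action on a complete CAT(0) space in which all elements with
a diagonalisable power are semisimple. This extends Theorem \ref{button} to all
fields, and our examples show that the condition on diagonalisability cannot be
traded for the absence of unipotents. It also follows that these examples have
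no faithful representation by diagonalisable matrices.

\section{Pairs of actions which agree on a normal subgroup}

We need two facts about a CAT(0) space $X$, neither of which requires
completeness. First, if $c_1,c_2:\R\to X$ are geodesics of constant (possibly
zero) speed then $t\mapsto d(c_1(t),c_2(t))$ is convex. Second, a semisimple
isometry $g$ has either a fixed point or an axis, so in both cases there is
such a geodesic $c$ with $gc(t)=c(t+1)$ for all $t$. See \cite{bh} II.2.2 and
II.6.8.

For $i\neq j$ let $e_{ij}\in SL(n,\Z)$ be the elementary matrix with $1$ in
position $(i,j)$. Carter and Keller \cite{ck} proved that for each $n\geq 3$
there is $s$ such that every element of $SL(n,\Z)$ is a product of $s$ powers
of elementary matrices.

\begin{prop} \label{pair}
Let $n\geq 3$, let $p:H\to SL(n,\Z)$ be a surjective homomorphism with kernel
$R$, and choose $u_{ij}\in H$ with $p(u_{ij})=e_{ij}$. Let $h\mapsto h_1$ and
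$h\mapsto h_2$ be two isometric actions of $H$ on a CAT(0) space $X$ which
agree on $R$, and suppose that each $u_{ij}$ is semisimple in both actions.
Then for every $x\in X$ we have
\[\sup_{h\in H}\,d(h_1x,h_2x)<\infty.\]
\end{prop}
\begin{proof}
Let $H$ act on $X\times X$ by $h(x_1,x_2)=(h_1x_1,h_2x_2)$. This preserves the
metric $\delta$ obtained by adding the distances in the two factors. The
function $\Phi(x_1,x_2)=d(x_1,x_2)$ is 1-Lipschitz for $\delta$. It is also
invariant under $R$, because the two actions agree there. Hence for fixed
$z\in X\times X$ the number $\Phi(hz)$ depends only on $p(h)$.

Fix $u=u_{ij}$. There is a map $c:\R\to X\times X$, both of whose coordinates
are constant speed geodesics, with $uc(t)=c(t+1)$. Put $y=c(0)$. For any
$h\in H$ the function
\[F(t)=\Phi(hc(t))\]
is convex, and we claim that it is constant. Take $k\notin\{i,j\}$ and set
$v=u_{ik}$, $w=u_{kj}$. For each positive integer $a$ we have
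$e_{ij}^{\pm a^2}=[e_{ik}^{\pm a},e_{kj}^a]$, and so
\[F(\pm a^2)=\Phi(hu^{\pm a^2}y)=\Phi(h[v^{\pm a},w^a]y)
\leq F(0)+2a\bigl(\delta(y,vy)+\delta(y,wy)\bigr).\]
A non constant convex function on $\R$ grows at least linearly in one of the
two directions, so the claim follows. Thus $\Phi(hu^my)=\Phi(hy)$ for all
$h\in H$ and $m\in\Z$.

Now set $z=(x,x)$. Since $\Phi$ is 1-Lipschitz we obtain
\[\Phi(hu^mz)\leq\Phi(hz)+2\delta(y,z)\qquad(h\in H,\ m\in\Z).\]
Let $L$ be the largest value of $\delta(y,z)$ as $u$ runs through the finitely
many $u_{ij}$. Any $h\in H$ has the same image under $p$ as a product of $s$
powers of the $u_{ij}$. Removing these powers one at a time from the right
gives $d(h_1x,h_2x)=\Phi(hz)\leq\Phi(z)+2sL=2sL$.
\end{proof}

When the second action is trivial this is the usual argument that semisimple
actions of $SL(n,\Z)$ have bounded orbits. The point of the proposition is
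that $R$ may act in any way at all, so that $H$ itself can be free or
hyperbolic.

\section{Reflections which centralise anisotropic subgroups}

An algebraic group over $\Q$ is {\bf anisotropic} if it receives no non trivial
homomorphism from the multiplicative group defined over $\Q$. Our reductive
groups need not be connected.

\begin{defn}
A subgroup $M$ of $SL(n,\Z)$ is called {\bf anisotropic} if there are an
anisotropic reductive $\Q$-subgroup $\bM$ of $SL(n)$ and an integer
$\ell\geq 1$ such that
\[M=\{g\in\bM(\Z):g\equiv I \bmod \ell\}.\]
\end{defn}

Such an $M$ is finitely presented and is a cocompact lattice in $\bM(\R)$ (see
\cite{pr} Chapter 4). It is unipotent free, because by the Jacobson--Morozov
theorem a non trivial unipotent element of $\bM(\Q)$ would give a non trivial
homomorphism $SL(2)\to\bM$ over $\Q$.

The example to keep in mind is the following. Let
$A=\left(\begin{smallmatrix}2&1\\1&1\end{smallmatrix}\right)$ and let
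$\bM\leq SL(3)$ consist of the matrices $\diag(B,1)$ with $AB=BA$. This is the
norm one torus of $\Q(\sqrt5)$, so it is anisotropic and $\bM(\Z)$ is virtually
infinite cyclic. Taking $\ell=3$ removes the torsion, so $SL(3,\Z)$ has an
infinite cyclic anisotropic subgroup.

We first show that an anisotropic subgroup is the zero set of a suitable non
negative function. We use Kempf's rational form of the Hilbert--Mumford
criterion (\cite{kempf} Theorem 4.2 and Corollary 4.3): if a connected
reductive group acts on an affine variety and $S$ is a closed invariant
subvariety, all defined over $\Q$, and if the orbit closure of a rational point
$x$ meets $S$, then there is a one parameter subgroup $\lambda$ defined over
$\Q$ such that $\lim_{t\to 0}\lambda(t)x$ exists and lies in $S$.

\begin{lem} \label{func}
If $C$ is an anisotropic subgroup of $SL(n,\Z)$ then there is a function
$f:SL(n,\Z)\to\{0,1,2,\ldots\}$ such that\\
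(1) $f(g)=0$ if and only if $g\in C$;\\
(2) $f(cgc')=f(g)$ for all $c,c'\in C$ and all $g$;\\
(3) the right translates of $f$ span a finitely generated abelian group.
\end{lem}
\begin{proof}
Let $C$ be defined by $\bC$ and $\ell$. The reductive group $\bC\times\bC$ acts
on the affine variety $SL(n)$ by left and right multiplication, and $\bC$ is a
closed orbit. The $\Q$-algebra of invariant functions has finitely many
generators $F_1,\ldots,F_r$. After subtracting constants and clearing
denominators, we may assume that they vanish on $\bC$ and are given by integer
polynomials in the matrix entries.

Suppose that every $F_i$ vanishes at $g\in SL(n,\Z)$. Invariants separate
disjoint closed invariant sets, so the orbit closure of $g$ meets $\bC$. As
$\bC$ is invariant, the same is true for the orbit of $g$ under the identity
component of $\bC\times\bC$. Kempf's theorem gives a one parameter subgroup
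$\lambda$ over $\Q$ with $\lim_{t\to0}\lambda(t)g\in\bC$. But $\bC\times\bC$ is
anisotropic, so $\lambda$ is trivial and $g\in\bC$.

Let $\chi(g)$ be $0$ if $g\equiv I\bmod\ell$ and $1$ otherwise, and set
$f=\chi+\sum F_i^2$. Then (1) and (2) hold. For (3), $\chi$ has only finitely
many translates, and the translates of $\sum F_i^2$ are integer polynomials of
bounded degree.
\end{proof}

We now use these functions as the Cartan matrix of an infinite family of
reflections which act on a lattice of finite rank.

\begin{prop} \label{refl}
Let $C_1,C_2$ be anisotropic subgroups of $G=SL(n,\Z)$. There exist a finitely
generated free abelian group $W$, a homomorphism $\rho:G\to GL(W)$ and
involutions $\sigma_1,\sigma_2\in GL(W)$ with the following properties.\\
(1) $\sigma_i$ commutes with every element of $\rho(C_i)$.\\
(2) Let $m\geq1$, let $i_1,\ldots,i_m\in\{1,2\}$ and put $i_{m+1}=i_1$. Let
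$g_1,\ldots,g_m\in G$ be such that $g_j\notin C_{i_j}$ whenever $i_j=i_{j+1}$.
Then
\[T=\rho(g_m)\sigma_{i_m}\cdots\rho(g_2)\sigma_{i_2}\,\rho(g_1)\sigma_{i_1}\]
has an eigenvalue of modulus at least $2$.
\end{prop}
\begin{proof}
Take $f_i$ for $C_i$ as in Lemma \ref{func}. Let $W_i$ be the group of integer
valued functions on $G$ spanned by the constant function $1$ and the right
translates of $f_i$. It is free abelian of finite rank, and $G$ acts on it by
$(g\varphi)(x)=\varphi(xg)$. Let $\rho$ be the resulting representation on
$W=W_1\oplus W_2$. Define vectors $\alpha_i\in W$ and homomorphisms
$\psi_i:W\to\Z$ by
\[\alpha_1=(6f_1-2,\,4),\qquad\alpha_2=(4,\,6f_2-2),\qquad
\psi_i(\varphi_1,\varphi_2)=\varphi_i(I).\]
By Lemma \ref{func} (1) we have
\begin{equation} \label{cartan}
\psi_j(\rho(g)\alpha_i)=-2\ \mbox{ if $i=j$ and $g\in C_i$},\qquad
\psi_j(\rho(g)\alpha_i)\geq4\ \mbox{ otherwise}.
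\end{equation}
In particular $\psi_i(\alpha_i)=-2$, so
\[\sigma_i(w)=w+\psi_i(w)\alpha_i\]
defines an involution of $W$. For $c\in C_i$ we have
$\rho(c)\alpha_i=\alpha_i$, because $f_i$ is right $C_i$-invariant. We also have
$\psi_i\circ\rho(c)=\psi_i$, because every function in $W_i$ is left
$C_i$-invariant. This proves (1).

For (2), call the vectors $\rho(g)\alpha_1$ and $\rho(g)\alpha_2$ {\em roots},
where $g$ ranges over $G$. Given a positive integer $\mu$, say that $w\in W$
has {\em type} $(i,\mu)$ if $w$ can be written as a sum of $\mu$ roots, with
repetitions allowed, and $\psi_i(w)\geq\mu$. Suppose that $w$ has type
$(i,\mu)$, and take $j\in\{1,2\}$ and $g\in G$ with $j\neq i$ or $g\notin C_i$.
Then
\[w'=\rho(g)\sigma_i(w)=\rho(g)w+\psi_i(w)\rho(g)\alpha_i\]
is a sum of $\mu'=\mu+\psi_i(w)\geq2\mu$ roots. By (\ref{cartan}), $\psi_j$ is
at least $-2$ on each of the $\mu$ roots making up $\rho(g)w$, and is at least
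$4$ on $\rho(g)\alpha_i$. Therefore
\[\psi_j(w')\geq-2\mu+4\psi_i(w)\geq\mu+\psi_i(w)=\mu',\]
and $w'$ has type $(j,\mu')$.

Let $w$ be the one of $\alpha_1,\alpha_2$ whose index is not $i_1$, so that $w$
has type $(i_1,1)$. Applying the previous paragraph $mk$ times gives
$\psi_{i_1}(T^kw)\geq2^{mk}$ for all $k\geq1$. Hence the spectral radius of
$T$ is at least $2^m$.
\end{proof}

The positivity argument here is in the tradition of the work of Tits and
Vinberg on linear reflection groups \cite{vin}. Linearising an amalgam by
detecting the edge group with matrix entries goes back to Shalen \cite{sha},
and has recently been developed by Douba and Tsouvalas \cite{dt} and by Wu and
Ye \cite{wy}, whose constructions adjoin indeterminates to the coefficients.
Free products of $\Z$-linear groups were shown to be $\Z$-linear by Danciger,
Gu\'eritaud and Kassel \cite{dgk}. We note that Proposition \ref{refl} embeds
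the double $G*_{C_1}G$ in $GL(W\oplus\Z^n)$, on sending $g$ to $(\rho(g),g)$ in
one factor and to $(\sigma_1\rho(g)\sigma_1,g)$ in the other. Some hypothesis
like anisotropy is needed for this: by \cite{dt} the double of $SL(3,\Z)$ along
the upper left copy of $SL(2,\Z)$ is not linear.

\section{Unipotent free groups with few semisimple actions}

Here we call a finitely generated group {\bf virtually special} if it has a
finite index subgroup which embeds in a finitely generated right angled Coxeter
group. The next lemma is an integral version of Agol's observation \cite{agol}
that such groups embed in compact Lie groups.

\begin{lem} \label{special}
A virtually special group embeds in an anisotropic subgroup of some $SL(n,\Z)$.
\end{lem}
\begin{proof}
Take a right angled Coxeter group with $r$ standard generators. Let $B_x$ be
the symmetric $r\times r$ matrix with diagonal entries $1$, whose other entries
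are $0$ or $-x$ according as the corresponding generators do or do not commute.
For real $x\geq1$ the reflections $v\mapsto v-2B_x(v,e_i)e_i$ give a faithful
representation of the Coxeter group (\cite{vin}, or \cite{bb} Section 4.2).
Choose $x=(1+\sqrt2)^{2k}$, whose Galois conjugate is $1/x$, with $k$ so large
that $B_{1/x}$ is positive definite. Then the orthogonal group of $B_x$ is
reductive over $\Q(\sqrt2)$ and is compact at one real place. Its restriction
of scalars $\bM\leq GL(2r)$ is thus reductive and anisotropic over $\Q$. As the
reflections preserve $\Z[\sqrt2]^r\cong\Z^{2r}$, the Coxeter group embeds in
$\bM(\Z)$.

If a group has a subgroup of index $q$ which embeds in $\bM(\Z)$, then it
embeds in the integer points of the wreath product $\bM\wr S_q\leq GL(2rq)$.
This is again reductive and anisotropic. Finally we pass to a special linear
group by $g\mapsto\diag(g,\det g^{-1})$.
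\end{proof}

We also need the version of the Rips construction \cite{rips} due to Haglund
and Wise (\cite{hw} Section 10): every finitely presented group is the quotient
of a finitely presented, torsion free, virtually special group by a finitely
generated normal subgroup. We can now prove the main theorem.

\begin{thm} \label{main}
Let $M$ be an anisotropic subgroup of $SL(n,\Z)$. Then there is a finitely
presented, unipotent free subgroup $\Gamma$ of some $SL(N,\Z)$ which contains a
copy of $M$, such that $M$ has bounded orbits in every semisimple action of
$\Gamma$ on a CAT(0) space.

In fact there is a finite subset $S\subset\Gamma$ such that $M$ has bounded
orbits in every isometric action of $\Gamma$ on a CAT(0) space in which the
elements of $S$ are semisimple. If $M$ is torsion free then so is $\Gamma$.
\end{thm}
\begin{proof}
Adding an identity block if necessary, we assume that $n\geq3$. Take a
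surjection $p:H\to SL(n,\Z)$ with finitely generated kernel $R$, where $H$ is
finitely presented, torsion free and virtually special. By Lemma \ref{special}
there is a faithful representation $\iota$ of $H$ by integer matrices with
unipotent free image. Set $P=p^{-1}(M)$, which is finitely generated because
$R$ and $M$ are.

\medskip\noindent{\em The group.}
Take two copies $H_1,H_2$ of $H$ and a copy $M_0$ of $M$, writing $h_1,h_2,m_0$
for the elements corresponding to $h\in H$ and $m\in M$. Let $\Gamma$ be the
quotient of the free product $H_1*H_2*M_0$ by the relations
\begin{equation} \label{rels}
[h_1,m_0]=1\quad\mbox{and}\quad h_2=h_1\,p(h)_0
\qquad\mbox{for all $h\in P$ and $m\in M$}.
\end{equation}
The first family follows from the relations in which $h$ and $m$ run through
finite generating sets. Once it holds, $h\mapsto h_1p(h)_0$ is a homomorphism
on $P$, so the second family is also only needed for generators. Thus $\Gamma$
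is finitely presented. We keep the same notation for the images in $\Gamma$,
and write $P_i=\{h_i:h\in P\}$. Then
\[D=\{h_1m_0:h\in P,\ m\in M\}\]
is a subgroup of $\Gamma$ containing $P_1$, $P_2$ and $M_0$.

\medskip\noindent{\em Bounded orbits.}
Choose lifts $u_{ij}\in H$ of the elementary matrices, and let $S$ consist of
the elements $(u_{ij})_1$ and $(u_{ij})_2$. Suppose that $\Gamma$ acts on a
CAT(0) space $X$ and that the elements of $S$ are semisimple. By (\ref{rels})
we have $h_1=h_2$ for $h\in R$, so Proposition \ref{pair} applies. Given
$m\in M$, choose $h\in P$ with $p(h)=m$. Then $m_0=h_1^{-1}h_2$, and so
\[d(x,m_0x)=d(h_1x,h_2x)\]
is bounded independently of $m$.

\medskip\noindent{\em Three homomorphisms.}
The following assignments respect (\ref{rels}), and so define homomorphisms
$\pi:\Gamma\to H$ and $\kappa:\Gamma\to SL(2n,\Z)$:
\[\pi(h_1)=\pi(h_2)=h,\qquad\pi(m_0)=1,\]
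\[\kappa(h_1)=\diag(p(h),I),\quad\kappa(h_2)=\diag(p(h),p(h)),\quad
\kappa(m_0)=\diag(I,m).\]
In particular $H_1$, $H_2$ and $M_0$ embed in $\Gamma$. The groups
\[C_1=\{\diag(m,I):m\in M\},\qquad C_2=\{\diag(m,m):m\in M\}\]
are anisotropic subgroups of $SL(2n,\Z)$, and $\kappa(P_i)=C_i$. Moreover
\begin{equation} \label{detect}
\mbox{if $\gamma\in H_i\cup D$ and $\kappa(\gamma)\in C_i$ then $\gamma\in P_i$.}
\end{equation}
For $\gamma\in H_i$ this is the definition of $P$. For $\gamma=h_1m_0\in D$ we
have $\kappa(\gamma)=\diag(p(h),m)$. This lies in $C_1$ only if $m=I$, in which
case $\gamma=h_1$, and in $C_2$ only if $m=p(h)$, in which case $\gamma=h_2$.

Now take $W,\rho,\sigma_1,\sigma_2$ from Proposition \ref{refl} applied to
$C_1,C_2\leq SL(2n,\Z)$, and set
\[\theta(h_i)=\sigma_i\,\rho\kappa(h_i)\,\sigma_i,\qquad
\theta(m_0)=\rho\kappa(m_0).\]
Since $\sigma_i$ commutes with $\rho(C_i)$, these assignments agree with
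$\rho\kappa$ on $P_1$, $P_2$ and $M_0$. The relations (\ref{rels}) involve no
other elements. Hence $\theta:\Gamma\to GL(W)$ is a homomorphism, and it agrees
with $\rho\kappa$ on $D$.

\medskip\noindent{\em No unipotents.}
We claim that if $\gamma\in\Gamma$ is not the identity then at least one of the
matrices $\iota\pi(\gamma)$, $\kappa(\gamma)$, $\theta(\gamma)$ is not
unipotent. We are free to replace $\gamma$ by a conjugate.

Suppose first that $\gamma$ lies in $H_1$, $H_2$ or $D$. If $\pi(\gamma)\neq1$
then $\iota\pi(\gamma)$ is not unipotent. If $\pi(\gamma)=1$ then $\gamma=m_0$
for some $m\neq I$, and $\kappa(\gamma)$ is not unipotent because $M$ is
unipotent free.

Now suppose that $\gamma$ is not conjugate into any of these three subgroups.
As they generate $\Gamma$, after conjugating we can write
\[\gamma=b_ka_k\cdots b_2a_2\,b_1a_1\qquad
\mbox{with }k\geq1,\ a_j\in H_{i_j},\ b_j\in D.\]
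Choose the conjugate and the expression so that $k$ is least, and read the
index $j$ modulo $k$. Then $a_j\notin P_{i_j}$, since otherwise we could absorb
$a_j$ into the adjacent elements of $D$. Also $b_j\notin P_{i_j}$ whenever
$i_j=i_{j+1}$, since otherwise we could merge $a_{j+1}b_ja_j$ into one element
of $H_{i_j}$. Either move, combined with a cyclic permutation, would reduce $k$
if $k\geq2$, and would put $\gamma$ in $D$ or $H_{i_1}$ if $k=1$. It follows
from (\ref{detect}) that $\kappa(a_j)\notin C_{i_j}$ for all $j$, and that
$\kappa(b_j)\notin C_{i_j}$ whenever $i_j=i_{j+1}$. Therefore
\[\theta(\gamma)=\bigl(\rho\kappa(b_k)\,\sigma_{i_k}\,\rho\kappa(a_k)\,
\sigma_{i_k}\bigr)\cdots\bigl(\rho\kappa(b_1)\,\sigma_{i_1}\,\rho\kappa(a_1)\,
\sigma_{i_1}\bigr)\]
has the form in Proposition \ref{refl} (2), with $2k$ reflections. It thus has
an eigenvalue of modulus at least $2$, and the claim is proved.

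The claim says that the integral representation
$\iota\pi\oplus\kappa\oplus\theta$ is faithful and has unipotent free image.
Adding the inverse of its determinant as a further block places $\Gamma$ in
$SL(N,\Z)$.

Finally let $\gamma$ have finite order. Then $\theta(\gamma)$ has no eigenvalue
of modulus at least $2$, so $\gamma$ is conjugate into $H_1$, $H_2$ or $D$. As
$H$ is torsion free we have $\pi(\gamma)=1$, so $\gamma$ is conjugate into
$M_0$. Hence $\Gamma$ is torsion free if $M$ is.
\end{proof}

The map $\Gamma\to\Gamma/R\times H$, where $R$ is identified with its common
image in $H_1$ and $H_2$, exhibits $\Gamma$ as a fibre product over $SL(n,\Z)$.
The use of the Rips construction to obtain finitely presented fibre products
with prescribed bad behaviour is familiar from \cite{bbms}.

\subsection{Applications to weak CAT(0) groups}

We start with the answer to Button's question.

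\begin{co} \label{answer}
There is a finitely presented, torsion free, unipotent free subgroup $\Gamma$
of some $SL(N,\Z)$ with an element $t$ of infinite order which fixes a point in
every semisimple action of $\Gamma$ on a CAT(0) space. In particular $\Gamma$
is not weak CAT(0).
\end{co}
\begin{proof}
Apply Theorem \ref{main} to the infinite cyclic anisotropic subgroup
$M=\langle t\rangle$ of $SL(3,\Z)$ described in Section 3. A semisimple
isometry with bounded orbits has no axis, so it has a fixed point. On the other
hand, point stabilisers in a proper action are finite.
\end{proof}

Being discrete in $SL(N,\R)$, this group does act metrically properly on a
symmetric space. Every non trivial element has positive translation length
there, because by Kronecker's theorem it has an eigenvalue of modulus greater
than $1$. So semisimplicity is the only thing that fails.

The subgroup with a fixed point can be much larger than $\Z$, and can have many
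semisimple actions of its own.

\begin{co}
Every virtually special group $L$ embeds in a finitely presented, unipotent
free subgroup $\Gamma$ of some $SL(N,\Z)$ in such a way that $L$ has a global
fixed point in every semisimple action of $\Gamma$ on a complete CAT(0) space.
\end{co}
\begin{proof}
Combine Lemma \ref{special} with Theorem \ref{main}. In a complete CAT(0) space
a group with a bounded orbit fixes the centre of that orbit (\cite{bh} II.2.8).
\end{proof}

This covers finitely generated free groups, surface groups and right angled
Artin groups. We have not tried to make $N$ small, and we do not know the least
dimension in which Button's question has a negative answer. Nor do we know
whether there is a counterexample with a finite classifying space.

\section{Metrically proper actions in any characteristic}

We now give the form of Theorem \ref{button} which does hold over every field.
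It rests on the following result of Guentner, Higson and Weinberger (\cite{ghw}
Section 2). Let $A$ be a finitely generated subring of a finitely generated
field $K$. Then there is a sequence of absolute values $|\cdot|_j$ on $K$, each
coming either from a discrete valuation or from an embedding in $\C$, such that
for any positive numbers $N_j$ the set
\begin{equation} \label{fin}
\{a\in A:|a|_j\leq N_j\mbox{ for all }j\}
\end{equation}
is finite. All that we add is a choice of scaling for the corresponding spaces.

\begin{thm} \label{pos}
Let $G$ be a finitely generated subgroup of $GL(n,k)$, where $k$ is any field.
Then $G$ has a metrically proper action on a complete CAT(0) space such that\\
(1) every element with a positive power that is diagonalisable over
$\overline k$ is semisimple;\\
(2) every element with an eigenvalue that is not a root of unity has positive
translation length.
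\end{thm}
\begin{proof}
We may assume that $G$ is infinite. After adding a block $\det g^{-1}$, we may
also assume that $G\leq SL(n,A)$ for a finitely generated subring $A$ of $k$
with field of fractions $K$. Take absolute values as above. Let $(X_j,d_j)$ be
the Bruhat--Tits building of $SL(n,K)$ for $|\cdot|_j$ in the discrete case and
the symmetric space $SL(n,\C)/SU(n)$ in the other case, with its standard base
point $x_j$. Each $X_j$ is a complete CAT(0) space on which $G$ acts. Write
$\|g\|_j$ for the largest absolute value of an entry of $g$. The Cartan
decomposition gives $c_j>0$ with
\begin{equation} \label{norm}
\log\|g\|_j\leq c_j\,d_j(x_j,gx_j)\qquad\mbox{for all }g\in G.
\end{equation}

Suppose that $g$ has a diagonalisable positive power. Then $g$ is semisimple on
every $X_j$. Indeed on a building all elements are semisimple (\cite{bh}
II.6.6). If $X_j$ is a symmetric space then the characteristic is zero, so $g$
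itself is diagonalisable and acts as a translation on some flat. For each such
$g$ choose a point $y_j(g)\in X_j$ of least displacement, and for all other $g$
put $y_j(g)=x_j$.

List the elements of $G$ as $g_1,g_2,\ldots$ and choose $\epsilon_j>0$ so small
that
\[\epsilon_j\,d_j(x_j,g_ix_j)\leq2^{-j}\quad\mbox{and}\quad
\epsilon_j\,d_j(x_j,y_j(g_i))\leq2^{-j}\qquad\mbox{for all }i\leq j.\]
Let $X$ be the set of sequences $(z_j)$, with $z_j\in X_j$, at finite distance
from $x=(x_j)$ for the metric
\[d((z_j),(z_j'))^2=\sum_j\epsilon_j^2\,d_j(z_j,z_j')^2.\]
As an $\ell^2$ product of complete CAT(0) spaces, $X$ is complete and CAT(0).
The first condition on $\epsilon_j$ shows that $G$ acts on $X$ diagonally. The
second shows that $(y_j(g))$ lies in $X$. For $g$ as in (1) this point minimises
the displacement in every coordinate, which proves (1).

If $d(x,gx)\leq b$ then $\log\|g\|_j\leq c_jb/\epsilon_j$ for all $j$ by
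(\ref{norm}). The entries of $g$ are thus confined to a finite set of the form
(\ref{fin}), so the action is metrically proper.

For (2), suppose that $g$ has translation length zero. Then $d(x,g^mx)/m\to0$,
so (\ref{norm}) shows that $\|g^m\|_j$ grows subexponentially in $m$ for each
$j$. Extend $|\cdot|_j$ to a field containing the eigenvalues of $g$. Each
eigenvalue $\lambda$ satisfies $|\lambda|_j^m\leq n\|g^m\|_j$, and hence
$|\lambda|_j\leq1$. The coefficients of the characteristic polynomial of any
positive power of $g$ therefore lie in $A$ and have every absolute value
$|\cdot|_j$ at most $2^n$. By (\ref{fin}) only finitely many such polynomials
occur, so each eigenvalue of $g$ is a root of unity.
\end{proof}

In positive characteristic every invertible matrix has a diagonalisable
positive power, so this contains Theorem \ref{button}. In characteristic zero
it differs from Theorem \ref{douba} by allowing unipotents and giving metric
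properness, at the price of a space which may be infinite dimensional.

\subsection{Applications to linear representations}

Our final corollary shows that the non diagonalisable matrices in the groups of
Section 4 cannot be removed by changing the representation or the field.

\begin{co}
Let $M$, $\Gamma$ and $S$ be as in Theorem \ref{main}, and let
$\phi:\Gamma\to GL(r,k)$ be a representation over any field. If $\phi(\gamma)$
has a diagonalisable positive power for each $\gamma\in S$ then $\phi(M)$ is
finite. Consequently the unipotent free group in Corollary \ref{answer} has no
faithful representation by diagonalisable matrices, does not embed in a compact
Lie group, and is not linear in positive characteristic.
\end{co}
\begin{proof}
Apply Theorem \ref{pos} to $\phi(\Gamma)$. In the resulting action of $\Gamma$
the elements of $S$ are semisimple, so $M$ has bounded orbits by Theorem
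\ref{main}. As $\phi(\Gamma)$ acts metrically properly, $\phi(M)$ is finite. For
the last statement, recall that a compact Lie group embeds in a unitary group,
whose elements are diagonalisable.
\end{proof}

\end{document}
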